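# Period doubling survives in the disordered logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disordered logistic map consists of $N$ logistic maps with random couplings of variance $\sigma^2/N$. Baron and Galla found that its fixed point is unstable for all $r>2$ and $\sigma>0$, and concluded that any disorder removes the period-doubling cascade when $N\to\infty$. Here we prove that the cycles of the cascade persist as attractors. For Gaussian couplings and small fixed $\sigma$, each attracting cycle of period $p\ge2$ of the conventional map gives rise to at least $p^{N(1-e^{-c/\sigma^2})}$ stable cycles of period $p$, with probability tending to one as $N\to\infty$. Exponentially many stable 2-cycles also exist for every $2<r<3$, where the conventional map has none. For $r<2$ weak disorder produces no 2-cycles, so $r=2$ is the exact weak-disorder threshold for period doubling. No homogeneous coupling is required.

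---

A single logistic map, $x(t+1)=rx(t)[1-x(t)]$, reaches chaos through stable cycles of period $2,4,8,\dots$, the first of which appears at $r=3$ [1,2]. Large systems with quenched random interactions usually take a shorter route. Their fixed point loses stability to a continuum of modes [3], and chaos follows at once [4].

Baron and Galla recently combined the two settings in the disordered logistic map [5]. With dynamic mean-field theory and random matrix theory they located the instabilities of the fixed point. One of these is oscillatory, and it approaches $r=2$ as the disorder vanishes. From this, and from simulations, they concluded that the system is chaotic for $r>2$ at any disorder strength, and that the cascade disappears in the thermodynamic limit. They recovered part of the cascade only by adding a strong homogeneous coupling. Their theory concerns fixed points, so it does not decide whether stable cycles exist.

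Continuation from the uncoupled limit [6] does not decide this either. It needs the interaction to be small for every component, whereas random couplings expose a finite fraction of the components to large fields. For networks of bistable units, stable fixed points have been counted in mean-field theory by Stern, Sompolinsky and Abbott [7], and perturbatively by Marino, Livi and Politi [8]. Logistic maps pose a further problem, because a large field can make a component chaotic.

In this letter we construct stable cycles of the disordered logistic map rigorously, at fixed weak disorder and for $N\to\infty$. The construction covers an open and dense subset of the range $2<r<4$, and it gives exponentially many cycles.

*The model.* We consider the map of Ref. [5],
$$x_i(t+1)=f\big(x_i(t),h_i(t)\big),\qquad f(x,h)=H[rx(1-x+h)],\qquad h_i(t)=\sum_j a_{ij}x_j(t),\tag{1}$$
with $H(u)=\min\{1,\max\{0,u\}\}$ and $i=1,\dots,N$. We call $h_i$ the field on component $i$. The entries of $A=(a_{ij})$ are independent centred Gaussian variables of variance $\sigma^2/N$.

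A *stable $p$-cycle* is an orbit of minimal period $p$ along which the map is differentiable, one-sidedly at the faces of $[0,1]^N$, and whose $N$ Floquet multipliers lie strictly inside the unit circle. This includes stability against invasion by components that vanish on the cycle. Such a cycle has a negative largest Lyapunov exponent, and it attracts an open set of initial conditions with $0<x_i<1$. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$ at fixed $r$ and $\sigma$.

*Weak disorder preserves the cycles of the logistic map.* Our first result applies to the cascade and to all periodic windows.

**Theorem 1.** *Let $3<r<4$ be such that the conventional logistic map has a cycle $\xi$ of minimal period $p\ge 2$, with multiplier of modulus less than one. For every $\delta>0$ there are $c,\sigma_0>0$ with the following property. If $0<\sigma<\sigma_0$, then w.h.p. the map (1) has at least*
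$$p^{\,N(1-e^{-c/\sigma^2})}\tag{2}$$
*stable $p$-cycles. In each of them a fraction at most $e^{-c/\sigma^2}$ of the components vanishes, and every other component stays within $\delta$ of a time shift of $\xi$.*

The uncoupled system has $p^{N-1}$ such cycles, so the exponential rate in Eq. (2) tends to the uncoupled one as $\sigma\to0$. Taking $p=2,4,\dots,2^m$ shows that any prescribed number of levels of the cascade is present at a non-zero disorder strength that does not depend on $N$. The values of $r$ with an attracting cycle are open and dense [9,10].

*Period doubling sets in at $r=2$.* The disorder also creates cycles that the conventional map lacks.

**Theorem 2.** *(i) Let $2<r<3$ and $\delta>0$. There is $\sigma_0>0$ such that, for $0<\sigma<\sigma_0$, w.h.p. the map (1) has at least $e^{N\Sigma}$ stable 2-cycles, where*
$$\Sigma=\exp\left[-(1+\delta)\frac{(3-r)^2}{2(r-1)^2\sigma^2}\right].\tag{3}$$
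*(ii) Let $0<r<2$, $p\ge2$ and $\sigma<\frac{2-r}{2r}\sin\frac{\pi}{p}$. Then w.h.p. the map (1) has no orbit of minimal period $p$.*

Weak disorder therefore moves the first appearance of stable 2-cycles from $r=3$ to $r=2$, the point at which Ref. [5] finds that the fixed point becomes unstable.

*Analytical construction.* We describe the two mechanisms behind these results. Theorem 2(ii) is proved in the End Matter, and the other statements in the Supplemental Material.

A component in a static field $h$ is a clipped logistic map with parameter $R=r(1+h)$. For $r>2$, some components lie arbitrarily close to the bifurcation at $R=3$. Their susceptibility to an alternating field grows as $1/|R-3|$. Its mean square diverges, which is the instability found in Ref. [5].

On a 2-cycle, however, the components with $R>3$ oscillate and generate an alternating field. Write $R(t)=3+\rho+(-1)^t\tilde R$. The oscillation amplitude $\tilde w$ of $rx$ then obeys
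$$\tilde w^3-\rho\tilde w\simeq2\tilde R.\tag{4}$$
We take the root aligned with the field, a choice that also favours stability in Ref. [7]. Its susceptibility is of order $1/(|\rho|+|\tilde R|^{2/3})$. Two random variables must now be small together for this to be large. The probability that it exceeds $\chi$ falls as $\chi^{-5/2}$, so its mean square is finite.

The second mechanism deals with components whose fields are too large to control. These form a fraction $\varepsilon$ that is exponentially small in $1/\sigma^2$, and we set them to zero. Zero is stable if $h_i(t)<-1$ once per period. To arrange this, we choose the phases of a fraction $q$ of the oscillating components so that they act together on the removed ones. The resulting field is of order $-\sigma q/\sqrt\varepsilon$, which is large for $q\gg\sqrt\varepsilon/\sigma$. The change of phases creates a much smaller set of new exceptional components, and we repeat the procedure.

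The staged choice of phases adapts the majority algorithm of Kim and Roche for the binary perceptron [11]; see also Ref. [12]. We control the dependence of the orbit on $A$ with the Gaussian conditioning method of Bolthausen [13] and of Bayati and Montanari [14].

*Discussion.* The disordered logistic map retains periodic attractors in the thermodynamic limit. Our results are consistent with the fixed-point analysis of Ref. [5], but they show that the loss of the cascade does not hold as a statement about attractors. The fields on the removed components are far from Gaussian, so a mean-field theory with exactly Gaussian fields does not describe these cycles.

We have not estimated the basins of attraction. The cycles may coexist with chaotic attractors or long chaotic transients, and we do not claim that random initial conditions find them. In the network of Ref. [7], simulations show chaos ending on a stable state after a time exponential in $N$. Whether the same happens here is open.

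The threshold $\sigma_0$ depends on $r$, and we have not computed it. In particular, our theorems do not address the search for cycles at $\sigma=1$ reported in Ref. [5]. Non-Gaussian couplings, and values of $r$ at which the conventional map has no linearly stable cycle, also remain to be treated.

## End matter

### Absence of cycles for $r<2$

We prove Theorem 2(ii). Consider an orbit of period $p$, and put $\Delta_i(t)=x_i(t+1)-x_i(t)$. Since zero is absorbing, each component is either always zero or always positive. For a positive component,
$$r[1+h_i(t)]\ge \frac{x_i(t+1)}{x_i(t)}+rx_i(t).$$
Equality holds unless $x_i(t+1)=1$, and in that case $\Delta_i(t)\ge0$. We may therefore multiply by $\Delta_i(t)$ and sum over one period. Using $\sum_t\Delta_i=0$ and $\sum_t x_i\Delta_i=-\frac12\sum_t\Delta_i^2$, we obtain
$$r\sum_t h_i\Delta_i\ge\sum_t\Big(\frac1{x_i}-\frac r2\Big)\Delta_i^2\ge\Big(1-\frac r2\Big)\sum_t\Delta_i^2.\tag{5}$$
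The outer inequality also holds for vanishing components.

On the left we can replace $h(t)$ by $A[x(t)-\bar x]$, where $\bar x$ is the time average. Fourier transformation in $t$ gives $\sum_{i,t}(x_i-\bar x_i)^2\le[2\sin(\pi/p)]^{-2}\sum_{i,t}\Delta_i^2$. We sum Eq. (5) over $i$ and apply the Cauchy–Schwarz inequality. A non-constant orbit then requires
$$\|A\|\ge\frac{2-r}{r}\sin\frac\pi p .$$
By Eq. (S7) below, $\|A\|\le2\sigma+o(1)$ w.h.p., which proves the claim. ∎

---

# Supplemental Material

Here we prove Theorem 1 (case I) and Theorem 2(i) (case II, with $p=2$) together. Section S1 treats one component in a periodic field, and Sec. S2 collects three probabilistic estimates. In Sec. S3 we construct an approximate cycle. Section S4 shows that its removed components cannot invade. In Sec. S5 we pass to an exact cycle and prove stability, and in Sec. S6 we count the cycles.

Positive constants $c,C$ depend only on $r$ and $\delta$, and may change from line to line. We first fix $\sigma$ small enough, and then let $N\to\infty$. We write $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$ and $\|u\|^2=N^{-1}\sum_i|u_i|^2$. For a periodic sequence, $u_i\in\mathbb R^p$ lists one period and $|u_i|$ is its Euclidean norm.

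## S1. A single component in a periodic field

### A. Responses and branches

A *response* to $h\in\mathbb R^p$ is a vector $x\in[0,1]^p$ with $x(t+1)=f(x(t),h(t))$, where $t$ is taken modulo $p$. Along a response we write $\alpha(t)=\partial_xf$, $\beta(t)=\partial_hf$ and $M=\prod_t\alpha(t)$. If $|M|<1$ and $|z|\ge1$, the equation
$$z\,u(t+1)=\alpha(t)u(t)+\beta(t)\eta(t)\tag{S1}$$
has a unique periodic solution $u=D(z)\eta$.

Iterating over one period shows that $(1-z^{-p}M)D(z)$ is polynomial in $1/z$ and $\alpha$, and linear in $\beta$. For bounded fields it follows that $\|D(z)\|\le C\max_t\beta(t)/(1-|M|)$. The derivatives of $D$ with respect to $(1/z,\alpha,\beta)$ are bounded by $C(1-|M|)^{-2}$.

In each case we will specify a function $d(h)\in[0,1]$ and an exceptional set $Z$. A *branch at $y$* is a continuous choice of responses $X(h)$ on the ball $|h-y|\le c\,d(y)^{3/2}$, with the following properties for $h\notin Z$. The function $X$ is smooth, $f$ is smooth along $X(h)$, and
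$$\max_t\beta(t)\le\frac{C}{d(y)}(1-|M|),\qquad 1-|M|\ge c\min\{d(y),\operatorname{dist}(h,Z)\}.\tag{S2}$$
The derivative of $X$ is $D(1)$. Hence $C/d(y)$ bounds both $\|D(z)\|$ and the Lipschitz constant of $X$.

### B. Case I

We take $d\equiv1$ and $Z=\emptyset$. The cycle $\xi$ lies in $(0,1)$. By the implicit function theorem, its $p$ time shifts continue to responses with $|M|\le1-c$ on a ball $|h|\le2c_0$. We choose $c_0$ so that they deviate from the shifts of $\xi$ by less than $\delta$, and by less than a quarter of the smallest distance between points of $\xi$. This gives $p$ branches, one for each *phase*, at every point of $K=\{|h|\le c_0\}$. We put $I=c_0^2/(5p)$.

### C. Case II

With $w_t=rx(t)$ and $R_t=r[1+h(t)]$, the map is $w_{t+1}=w_t(R_t-w_t)$, clipped to $[0,r]$. We write $R_{0,1}=\bar R\pm\tilde R$ and define
$$K=\{\tilde R=0,\ \tfrac12\le\bar R\le3.44\},\qquad I=\frac{(3-r)^2}{2(r-1)^2}.$$
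There are two *singular points*, $(\bar R,\tilde R)=(3,0)$ and $(r+1,0)$. They have the constant responses $x^{\rm s}=2/r$ and $x^{\rm s}=1$, respectively. We set
$$d(h)=\min\Big\{1,\ |\bar R-3|+|\tilde R|^{2/3},\ |\bar R-r-1|+|\tilde R|^{2/3}\Big\}.$$
The set $Z$ is the union of the algebraic curves $R_0R_1=1$, $R_t=r+1$ and $(R_t-r)[R_{t+1}-r(R_t-r)]=1$, for $t=0,1$.

**Lemma 1.** *There is a branch, with uniform constants, at every $y$ with $d(y)>0$ that lies in $K$ or sufficiently near a singular point. Near a singular point it satisfies $|X-x^{\rm s}|\le C\,d(y)^{1/2}$.*

*Proof.* First consider the non-singular points $R_0=R_1=R$ of $K$. By compactness, it suffices to treat a neighbourhood of each. Let $R_*=r+1/(r-1)$, so that $3<R_*<r+1$.

- For $R<1$ take $w=0$. Then $\beta=0$ and $M=R_0R_1$.
- Near $R=1$ take $w=0$ if $R_0R_1\le1$. Otherwise solve $(R_0-w_0)[R_1-w_0(R_0-w_0)]=1$. The $w_0$-derivative of the left side is close to $-2$, so $\beta(t)=w_t$ is comparable to $R_0R_1-1$. So is $1-M$, because $M=\prod_t(1-w_t^2/w_{t+1})$.
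- For $1<R<3$ continue the fixed point $w=R-1<r$, which has $M=(2-R)^2$.
- For $3<R<R_*$ continue the cycle $w_\pm=\frac12[R+1\pm\sqrt{(R+1)(R-3)}]$. Here $w_-<2<w_+<r$. Its multiplier $4+2R-R^2$ lies in $(-1,1)$, since $3.44<1+\sqrt6$.
- At $R=R_*$ we have $w_+=r$. The return map near $w=r$ is the minimum of $r$ and a smooth contraction. Its fixed point is continuous in $h$, and smooth off $Z$.
- For $R_*<R<r+1$ take $x(0)=1$ and $x(1)=R_0-r$. The return to $1$ is strictly saturated, so $M=0$. Indeed, with $v=R-r$ the argument of $H$ exceeds one by $(1-v)[(r-1)v-1]>0$.
- For $R>r+1$ take $x\equiv1$, again with $M=0$.

Near $(3,0)$ put $\rho=\bar R-3$ and $w_{0,1}=\bar w\mp\tilde w$. The equations $R_t=w_{t+1}/w_t+w_t$ become
$$3+\rho=\bar w+\frac{\bar w^2+\tilde w^2}{\bar w^2-\tilde w^2},\qquad \tilde R=\frac{2\bar w\tilde w}{\bar w^2-\tilde w^2}-\tilde w.$$
The first gives $\bar w=2+\rho-\tilde w^2/2+\dots$ as an analytic function of $(\rho,\tilde w^2)$. Substitution yields
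$$2\tilde R=\tilde w\,[\tilde w^2-\rho+O(\rho^2+\tilde w^4)],\qquad 1-M=2(3\tilde w^2-\rho)+O(\rho^2+\tilde w^4).\tag{S3}$$

With $d=d(y)$, rescale $\rho=d\rho'$, $\tilde R=d^{3/2}R'$ and $\tilde w=d^{1/2}w'$. The first relation becomes $w'^3-\rho'w'=2R'$, up to terms that are $O(d)$ together with their derivatives. At $y$ we have $|\rho'|+|R'|^{2/3}=1$. The cubic has a root with $w'^2\ge\rho'$, namely the outermost root on the side of $R'$. At such a root $3w'^2-\rho'\ge0$, and equality would force $w'=\rho'=R'=0$. By compactness, $3w'^2-\rho'\ge c$. For small $d$ the implicit function theorem thus gives a solution on a neighbourhood of fixed size in $(\rho',R')$, with $cd\le1-M\le Cd$ and $|w_t-2|\le Cd^{1/2}$. This is the required branch.

Near $(r+1,0)$ put $u_t=r+1-R_t$ and $u_0^+=\max\{u_0,0\}$. By symmetry we may assume $u_0\ge u_1$ at $y$. Take $x(0)=1$ and $x(1)=1-u_0^+$. On the return step, the argument of $H$ exceeds one by
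$$(1-u_0^+)(1-u_1+ru_0^+)-1=(r-1)u_0^+-u_1+O(|u|^2).$$
At $y$ the leading part is at least $(r-2)\max_t|u_t|$. Saturation is therefore strict on a ball of radius $c|u|\ge c\,d^{3/2}$. On a ball of the latter radius, $M=0$ and $|X-1|\le Cd$. ∎

We also need fields at which the phase can be chosen freely. Fix $\rho_0>0$ so small that
$$3+2\rho_0<\min\{R_*,3.44\},\qquad (3+\rho_0-r)^2<(1+\min\{\delta,0.01\})(3-r)^2 .$$
Let $K'$ be the part of $K$ with $3+\rho_0\le\bar R\le3+2\rho_0$. At each of its points, both phases of the cycle $w_\pm$ give branches.

On $K$ in case I, and on $K'$ in case II, the $p$ branches are distinct and have minimal period $p$. Among them are a *high* and a *low* branch, which satisfy
$$X^{\rm high}(0)\ge x_c+c,\qquad X^{\rm low}(0)\le x_c-c\tag{S4}$$
on their whole domains. Here $X(0)$ is the value at time $t=0$. The constant $x_c$ is the midpoint of the range of $\xi$ in case I, and $2/r$ in case II.

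## S2. Gaussian estimates

We reveal $A$ through a sequence of queries $Ae^l$ and $A^{T}v^k$. The $e^l$ are orthonormal, and so are the $v^k$. Each query may depend on everything revealed before it.

**Lemma 2** (Gaussian conditioning [13,14]). *One can attach vectors $g^l,\zeta^k\in\mathbb R^N$ to the queries, all with independent standard Gaussian entries, such that for every $u$ in the span of the $e^l$*
$$Au=\gamma(u)+\sum_kb_k(u)\,v^k,\qquad \gamma(u)=\sigma\sum_l\langle e^l,u\rangle g^l,\tag{S5}$$
$$b_k(u)=\sigma\sum_{l\text{ after }k}\langle e^l,u\rangle\big[\langle\zeta^k,e^l\rangle-\langle v^k,g^l\rangle\big].\tag{S6}$$

*Proof.* Let $P_E$ and $P_V$ project onto the spans of the earlier $e$'s and $v$'s. Each query conditions on linear functions of $A$. By induction, given the past, $P_V^\perp AP_E^\perp$ is distributed as the same projection of an independent copy of $A$. Define
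$$g^l=\sigma^{-1}P_V^\perp Ae^l+P_V\,g',\qquad \zeta^k=\sigma^{-1}P_E^\perp A^Tv^k+P_E\,\zeta',$$
with fresh standard Gaussian vectors $g',\zeta'$. Each is standard Gaussian given the past. Moreover,
$$Ae^l=\sigma g^l+\sum_{k\text{ before }l}v^k\big[\langle A^Tv^k,e^l\rangle-\sigma\langle v^k,g^l\rangle\big],$$
and $\langle A^Tv^k,e^l\rangle=\sigma\langle\zeta^k,e^l\rangle$ for these $k$. ∎

The largest singular value of a $j\times m$ standard Gaussian matrix obeys [15]
$$\mathbb P\big(s_{\max}>\sqrt j+\sqrt m+s\big)\le e^{-s^2/2}.\tag{S7}$$

**Lemma 3.** *Suppose there are at most $N^{0.1}$ vectors $g^l$. With probability at least $1-e^{-N^{0.1}}$, all $u$, all $\varphi\in(0,1]$ and all index sets $T$ with $|T|\le\varphi N$ satisfy*
$$\|\mathbf 1_T\gamma(u)\|^2\le C\sigma^2\big[\varphi\ln(e/\varphi)+N^{-0.9}\big]\|u\|^2.\tag{S8}$$

*Proof.* For $|T|=j$, apply Eq. (S7) to $(g_i^l)_{i\in T}$ with $s^2/2=j\ln(eN/j)+N^{0.1}+\ln N$. Then sum over the at most $(eN/j)^j$ sets, and over $j$. ∎

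**Lemma 4.** *Consider a sequence of properties of indices, labelled by $n$. Suppose that any $j$ given indices all have property $n$ with probability at most $\pi_n^j$. Let $\pi_n,\varphi_n$ be independent of $N$, with $e\sum_n\pi_n/\varphi_n<1$. Then w.h.p., for all $n$, at most $\varphi_nN$ indices have property $n$.*

*Proof.* With $j=\lfloor\varphi_nN\rfloor+1$, the $n$th bound fails with probability at most $\binom Nj\pi_n^j\le(e\pi_n/\varphi_n)^j$. The sum over $n$ tends to zero by dominated convergence. ∎

## S3. Construction of an approximate cycle

### A. The iteration

We construct periodic sequences $x^0,x^1,\dots$. The superscript counts steps of the construction and is unrelated to the time $t$. The scales are
$$\theta=\sqrt\sigma,\quad \nu_n=\theta^{n+1},\quad d_n=\nu_n^{0.64},\quad \varphi_n=\sigma d_n^{2.4},\quad L=3\sqrt I/\sigma,$$
$$q_1=e^{-1.01I/\sigma^2},\quad q_{k+1}=q_k^3,\quad\varepsilon_k=q_k^{2.04},\quad n_k=\Big\lfloor\frac{\ln q_k}{\ln\sigma}\Big\rfloor-2.$$
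Thus $\sqrt{q_k}\le\theta\nu_{n_k}$ and $n_{k+1}\le4n_k$, and $n_1$ is of order $\sigma^{-2}/\ln(1/\sigma)$.

Let $k_*$ be the first $k$ with $n_k\ge2\sqrt{\ln N}$, and let $n_*=\lceil\ln^2N\rceil$. For $k\le k_*$, both $q_kN$ and $\varepsilon_kN$ are $N^{1-o(1)}$, and we treat them as integers.

Fix phases $s\in\{0,\dots,p-1\}^N$. In case I, start from $x_i^0(t)=\xi(t+s_i)$ and let $B$ contain all indices. In case II, start from $x_i^0\equiv1-1/r$ and let $B=\{i:(Ax^0)_i\in K'\}$. In neither case does $B$ depend on $s$.

Each component is *waiting*, *assigned* to a branch, or *removed*. Initially all are waiting. Removal is permanent, and we call the other components *surviving*. Step $n=0,\dots,n_*$ consists of five rules.

1. Query $p$ new vectors $e^l$, so that all $x^n(t)$ lie in the span of the $e$'s. Use Gram–Schmidt orthogonalisation, completed by a fixed rule if necessary. Put $h^n=\gamma(x^n)$.
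2. Remove $i$ if $|g_i^l|>L+n$ for one of the new $l$. At $n=0$, also remove $i$ if $h_i^0\notin K$.
3. Assign each waiting $i$ with $d(h_i^n)\ge d_n$ to a branch $X_i$ at $h^n_i$. Its Lipschitz constant and $\|D_i(z)\|$ are at most $\Gamma_i=C/d_n$. The surviving members of $B$ are assigned at $n=0$, with phase $s_i$.
4. If $n=n_k$ for some $k\le k_*$, carry out stage $k$ as described below.
5. Set $x_i^{n+1}=X_i(h_i^n)$ for assigned components, and $x_i^{n+1}=0$ for removed ones. For waiting components, set $x_i^{n+1}$ equal to the value $x^{\rm s}$ of the nearby singular point.

To describe the stages, let $F_1$ be the set removed by rule 2 up to step $n_1$. For $k\ge2$, let $F_k$ contain all $i$ with $|g_i^l|>n_{k-1}$ for some $l$ queried up to step $n_k$. This includes all components removed by rule 2 since stage $k-1$. Stage $k$ proceeds as follows.

- Enlarge $F_k$ to a set $S_k$ of size $\varepsilon_kN$ by adding the lowest missing indices, and remove all of $S_k$.
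- Let $J_k$ consist of the first $q_kN$ surviving members of $B$ that lie in no earlier $J_j$.
- Query $A^Tv^k$, where $v^k$ is obtained by orthonormalising $\mathbf 1_{S_k}$ against the earlier $v$'s.
- Reassign $j\in J_k$ to its low branch if $\zeta_j^k>0$, and to its high branch otherwise.

The construction stops if a rule cannot be carried out. It is a function of the $g^l$ and $\zeta^k$ alone, and it reads $\zeta^k$ only on $J_k$. Each $v^k$ is supported on removed components. By Eq. (S5),
$$(Au)_i=\gamma_i(u)\quad\text{for every surviving }i\text{ and every }u\text{ in the span of the }e^l.\tag{S9}$$

### B. Typical events

The following statements hold w.h.p., uniformly in $s$.

(a) Equation (S8) holds, $\|A\|\le1$, and all $|g_i^l|\le2\sqrt{\ln N}$.

(b) At each step $n$, at most $\nu_n^4N$ indices exceed the threshold $L+n$. This is Lemma 4 with $\pi_n=2p\,e^{-(L+n)^2/2}$.

(c) $|F_k|\le\varepsilon_kN$ for all $k\le k_*$.

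(d) $|B|$ is at least half its mean, and hence at least $10q_1N$, by the choice of $\rho_0$.

To check (c) for $k=1$, note that in case II the initial value of $\bar R$ is Gaussian, with mean $r$ and standard deviation $\sigma(r-1)$. Both ends of $K$ are at least $1.44(3-r)$ away from $r$, and $1.44^2>2.07$. In case I, $\mathbb P(h_i^0\notin K)\le2p\,e^{-2.5I/\sigma^2}$. In both cases, therefore,
$$\mathbb P(i\in F_1)\le e^{-2.07I/\sigma^2}\ll e^{-2.0604I/\sigma^2}=\varepsilon_1.$$
For $k\ge2$ we have $\mathbb P(i\in F_k)\le2p(n_k+1)e^{-n_{k-1}^2/2}\le\varepsilon_k^2$, because $\ln(1/\varepsilon_k)\le Cn_{k-1}\ln(1/\sigma)$. These events are independent over $i$, and Lemma 4 applies.

By (a), no component is removed after stage $k_*$. Every removed component thus lies in some $S_k$, and there are at most $2\varepsilon_1N$ of them.

### C. Convergence

**Lemma 5.** *With high probability the construction is completed, and for every $n\le n_*$*
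$$\|x^{n+1}-x^n\|\le\nu_n,\qquad \#\{i\text{ waiting after step }n\}\le\varphi_{n+1}N.\tag{S10}$$

*Proof.* We use induction on $n$, and begin with the first bound. For $n=0$, surviving components obey $|x_i^1-x_i^0|\le C|h_i^0|$. This follows from smoothness of the branch for small $h_i^0$, and is trivial otherwise. Hence $\|x^1-x^0\|\le C\sigma+C\sqrt{\varepsilon_1}\le\nu_0$.

Now let $n\ge1$, and assume Eq. (S10) for all earlier steps. For a component that survives rule 2, the Cauchy–Schwarz inequality gives, for $m<n$,
$$|h_i^n-h_i^m|\le\sum_{j=m}^{n-1}\sigma\nu_j\sqrt{p(j+2)}\,(L+j+1)\le\nu_m^{0.99}.\tag{S11}$$
A branch assigned at step $m$ has radius at least $c\,d_m^{3/2}=c\,\nu_m^{0.96}$, so the field stays within half that radius of the centre. A component that waited after step $n-1$ has $d(h_i^n)\le d_{n-1}+C\nu_{n-1}^{0.66}\le2d_{n-1}$, so Lemma 1 applies to it. Rule 4 can be carried out because of (c), (d) and Eq. (S14) below, which uses only the sizes of the $S_k$.

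At most $\varphi_mN$ components were assigned at step $m\ge1$. In particular there are none unless $d_m\ge N^{-5/12}$. Set $\Gamma_i=0$ for components without a branch. Applying Eq. (S8) to the components assigned at each step gives
$$\|\Gamma\gamma(u)\|^2\le C\sigma^2\Big[d_0^{-2}+\sum_{m\ge1}d_m^{-2}\varphi_m\ln\frac e{\varphi_m}+N^{5/6-0.9}\Big]\|u\|^2\le C\theta^{2.72}\|u\|^2.\tag{S12}$$

There are four contributions to $\|x^{n+1}-x^n\|$.

- Components that keep their branch contribute at most $C\theta^{1.36}\nu_{n-1}=C\theta^{0.36}\nu_n$, by Eq. (S12).
- Newly assigned components contribute at most $C(d_{n-1}\varphi_n)^{1/2}\le Cd_n^{1.7}=C\nu_n^{1.088}$, by Lemma 1.
- Rule 2 contributes at most $C\nu_n^2$, by (b).
- Rule 4 contributes at most $C\sqrt{q_k}\le C\theta\nu_n$.

Their sum is below $\nu_n$ for small $\sigma$.

It remains to bound the number of waiting components, which occur only in case II. Let $Q_{tt'}=\langle x^n(t),x^n(t')\rangle$. For $n\ge1$ the induction hypothesis implies
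$$Q_{00}\le(1-1/r+2\theta)^2,\qquad\det Q\ge c\,q_1.\tag{S13}$$
The first bound follows from $\|x^n-x^0\|\le2\theta$. For the second, we use
$$\det Q=\frac1{2N^2}\sum_{i,j}\big[x_i^n(0)x_j^n(1)-x_i^n(1)x_j^n(0)\big]^2.$$
At least $q_1N$ indices $i\in B$ have $|x^n_i(0)-x^n_i(1)|\ge c$, and at least half of all $j$ have $|x^n_j-x_j^0|\le3\theta$.

Consider a centred Gaussian field with covariance $\sigma^2Q$, where $Q$ satisfies Eq. (S13). On the set $\{d<d_n\}$ we have $h(0)\ge(3-r-2d_0)/r$. The density there is at most
$$\frac{1}{2\pi\sigma^2\sqrt{\det Q}}\exp\Big[-\frac{h(0)^2}{2\sigma^2Q_{00}}\Big]\le e^{-0.4I/\sigma^2},$$
and the area of the set is at most $Cd_n^{5/2}$.

To apply this we use an exact cavity argument. Fix a set $T$ of $j$ indices, and a singular point for each. Run a modified construction in which these components always wait at the given points, and are excluded from $B$ and from every $S_k$. It does not read $g_i^l$ for $i\in T$. Given its outcome, the fields $\gamma_i(x^n)$ with $i\in T$ are therefore independent Gaussians with covariance $\sigma^2Q$.

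If all of $T$ waits at the given points after step $n$ of the true construction, the two constructions agree up to that step. We sum over the $2^j$ choices of singular points. The probability that Eq. (S13) holds and all of $T$ waits after step $n$ is then at most $\pi_n^j$, with
$$\pi_n=Ce^{-0.4I/\sigma^2}d_n^{5/2}.$$
The same bound holds for $n=0$, without Eq. (S13). There the fields are independent, and waiting requires $\bar R>3-d_0$, which has probability at most $e^{-0.9I/\sigma^2}$.

Since $\pi_n/\varphi_{n+1}\le\sigma d_n^{0.1}$, Lemma 4 shows that w.h.p. the second bound in Eq. (S10) never fails. ∎

We write $\hat x=x^{n_*}$ and $\hat h=A\hat x$. No component is waiting at this step, because $\varphi_{n_*}N<1$.

## S4. Fields on the removed components

**Lemma 6.** *With high probability, $\hat h_i(0)\le-2$ for every removed $i$.*

*Proof.* We estimate the terms of Eq. (S5) for $u=\hat x(0)$. First,
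$$v_i^k\ge\varepsilon_k^{-1/2}\mathbf 1_{S_k}(i)-1,\qquad \max_i|v_i^k|\le2\varepsilon_k^{-1/2}.\tag{S14}$$
Suppose this holds at all earlier stages. The projection of the unit vector $\varepsilon_k^{-1/2}\mathbf 1_{S_k}$ onto the earlier $v^j$ then has entries of modulus at most
$$\sum_{j<k}4\sqrt{\varepsilon_k}/\varepsilon_j\le8\sqrt{\varepsilon_{k-1}}\le\tfrac12.$$
Subtracting it and normalising gives Eq. (S14).

Next consider $b_k(u)$. The variables $\langle\zeta^k,e^l\rangle$ with $l$ before $k$, and $\langle v^k,g^l\rangle$ with $l$ after $k$, are centred Gaussians of variance $1/N$. There are $O(\ln^3N)$ of them in total. Equation (S6) therefore gives, w.h.p.,
$$b_k(u)=\sigma\langle\zeta^k,u\rangle+O(N^{-1/3}).$$
The construction never reads $\zeta^k$ outside $J_k$. That part of the scalar product is conditionally a centred Gaussian of variance at most $1/N$, so it is also $O(N^{-1/3})$.

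For surviving $j\in J_k$, Eq. (S4) gives $\zeta_j^ku_j\le x_c\zeta_j^k-c|\zeta_j^k|$. At most $2\varepsilon_{k+1}N$ members of $J_k$ are removed later. By the Cauchy–Schwarz inequality, they change the scalar product by at most $C\sqrt{\varepsilon_{k+1}}\ll q_k$. The set $J_k$ is chosen before $\zeta^k$ is revealed. Chebyshev's inequality for the sums over $J_k$ now yields, w.h.p. for all $k\le k_*$,
$$-C\sigma q_k\le b_k(u)\le-c\,\sigma q_k.\tag{S15}$$

Finally, let $S_k$ be the last of the sets that contains $i$. Then $i$ lies in no later $F_j$. Together with (a), this shows that $|g_i^l|\le n_k+n$ for every $l$ queried at step $n$. Summing the increments in Eq. (S10) gives $|\gamma_i(u)|\le C\sigma n_k$. Combining these estimates,
$$\hat h_i(0)\le C\sigma n_k-c\,\sigma q_k^{-0.02}+C\sigma\sum_jq_j\le-2.$$
The last inequality holds for small $\sigma$, since $q_k^{-0.02}\ge\sigma^{-0.02n_k}$ and $n_k\ge n_1$. ∎

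## S5. The exact cycle and its stability

### A. Bound on the linearised map

Define $\mathcal T(x)_i=X_i\big((Ax)_i\big)$ for surviving $i$, and $\mathcal T(x)_i=0$ for removed $i$. By Eqs. (S9) and (S10), $\|\mathcal T(\hat x)-\hat x\|\le\nu_{n_*}$, which is smaller than any power of $1/N$.

On the ball $U=\{\|x-\hat x\|\le N^{-20}\}$, each field differs from $\hat h_i$ by at most $N^{-19}$. All branches in use have radius at least $cN^{-5/8}$, so $\mathcal T$ is defined on $U$.

Call a surviving component *exceptional* if $\operatorname{dist}(\hat h_i,Z)\le N^{-2}$. With high probability there are at most $\ln^3N$ of these. To see this, consider all bounded coefficient arrays $\langle e^l,\hat x(t)\rangle$ that are compatible with Eq. (S13). They admit an $N^{-3}$-net with $N^{O(\ln^2N)}$ points. By (a), passing to the nearest point of the net changes each field by less than $N^{-2}$. For a fixed point of the net, the fields are independent, with a density bounded uniformly in $N$. Each lies within $2N^{-2}$ of the relevant bounded part of $Z$ with probability $O(N^{-2})$. The probability that $j$ of them do so is $[O(1/N)]^j$. Taking $j=\lceil\ln^3N\rceil$ and summing over the net proves the claim.

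Let $\hat D_i(z)$ be the matrix $D(z)$ of Eq. (S1) for the response $X_i(\hat h_i)$. Let $\mathcal D$ be the set of complex block-diagonal matrices $D=\operatorname{diag}(D_i)$ with the following properties:

- $D_i=0$ for removed $i$, and $\|D_i\|\le\Gamma_i$ for surviving $i$;
- for some common $z$ with $|z|\ge1$, all surviving non-exceptional $i$ have $\|D_i-\hat D_i(z)\|\le N^{-3}$.

For non-exceptional components, Eq. (S2) gives $1-|M|\ge cN^{-2}$ throughout $U$, while $\alpha$ and $\beta$ vary by at most $N^{-18}$. The derivative bound of Sec. S1A then has two consequences. First, $\mathcal D$ contains the matrix $\operatorname{diag}(D_i(z))$ evaluated at any point of $U$ whose surviving fields avoid $Z$. Second, for $x,x'\in U$,
$$\mathcal T(x)-\mathcal T(x')=DA(x-x')\quad\text{for some }D\in\mathcal D.\tag{S16}$$
Here we average the derivative of $X_i$ along the segment for non-exceptional $i$, and use the Lipschitz bound for exceptional $i$.

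**Lemma 7.** *Let $m_*=\lceil\ln N\rceil$. With high probability, for all $m$ and all $D^{(1)},\dots,D^{(m)}\in\mathcal D$,*
$$\|D^{(m)}A\cdots D^{(1)}A\|\le\sqrt{pN}\;2^{-\lfloor m/m_*\rfloor}.\tag{S17}$$

*Proof.* Discretise $1/z$ and the exceptional blocks. This gives an $N^{-2}$-net of $\mathcal D$ with $e^{O(\ln^4N)}$ elements. The net is determined by the construction, and we number its elements.

Fix a string of $m_*$ such numbers and a normalised coordinate vector $u^0\in\mathbb C^{pN}$. Put $u^j=D^{(j)}Au^{j-1}$, and continue the queries with the real and imaginary parts of $u^0,u^1,\dots$. Lemmas 2 and 3 apply to this longer sequence. Equations (S9) and (S12) then give $\|u^j\|\le\frac\theta2\|u^{j-1}\|$ for all $j\le m_*$, outside an event of probability $e^{-N^{0.1}}$.

There are only $e^{O(\ln^5N)}$ choices of the string and of $u^0$, so w.h.p. this bound holds for all of them. Summing over $u^0$ bounds the Hilbert–Schmidt norm. A product of $m\le m_*$ factors from the net therefore has norm at most $\sqrt{pN}(\theta/2)^m$.

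A general factor $DA$ differs from a factor of the net by at most $N^{-2}$. Expanding in these differences bounds a product of $m\le m_*$ general factors by
$$\sqrt{pN}\,\big(\theta/2+\sqrt{pN}\,N^{-2}\big)^m\le\sqrt{pN}\,\theta^m.$$
This is below $1/2$ for $m=m_*$. Splitting longer products into blocks gives Eq. (S17). ∎

### B. Existence

By Eqs. (S16) and (S17), the increments of the iterates $\mathcal T^m(\hat x)$ sum to at most $N\nu_{n_*}\ll N^{-20}$. The iterates stay in $U$ and converge to a fixed point $x$. Each $x_i$ is a response to $(Ax)_i$, since zero is a response to any field. Hence $x$ is an exact orbit of Eq. (1). Its minimal period is $p$, because this is true of the surviving members of $B$.

### C. Stability

In case II we must exclude fields that lie exactly on $Z$. A field has finitely many responses, because the two-step map is piecewise constant or quartic. The pairs $(x,h)$ in which every $x_i$ responds to $h_i$, and some $h_i$ lies on $Z$, thus form a semialgebraic set of dimension at most $2N-1$. If $x(0)$ and $x(1)$ are linearly independent, the equation $Ax=h$ imposes $2N$ independent conditions on $A$. The matrices admitting such an orbit form a set of dimension at most $N^2-1$, which has probability zero. Our orbit has linearly independent $x(0)$ and $x(1)$ by Eq. (S13).

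At a removed component, $f$ is differentiable from the side $x\ge0$, with $\beta(t)=0$ and $\alpha(t)=\max\{0,r[1+h_i(t)]\}$. By Lemma 6, $\alpha(0)=0$. The map is therefore differentiable along the whole cycle.

Suppose there is a Floquet multiplier $z^p$ with $|z|\ge1$. Then there is a non-zero periodic $u$ whose components solve Eq. (S1) with $\eta=Au$. For removed components, $\beta=0$ and $\alpha(0)=0$ force $u_i=0$. For the others, $u_i=D_i(z)(Au)_i$. Thus $u=DAu$ with $D\in\mathcal D$, and Eq. (S17) gives $u=0$, a contradiction.

The Jacobian of the $p$-fold map consequently has spectral radius below one. In a suitable norm, that map reduces the distance to $x(0)$ by a fixed factor on a neighbourhood in $[0,1]^N$. The cycle is stable.

## S6. Counting the cycles

For each $s$, the construction succeeds with probability $1-o(1)$, uniformly in $s$. By Markov's inequality, w.h.p. it succeeds for at least half of the $p^N$ choices of $s$.

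At most $2\varepsilon_1N\le q_1N$ components are removed, and all sets $J_k$ lie among the first $3q_1N$ members of $B$. Every other $i\in B$ keeps its phase $s_i$, which can be read off from $x$. A given periodic sequence therefore arises from at most $p^{N-|B|+4q_1N}$ choices of $s$. Since each cycle corresponds to $p$ periodic sequences, the number of stable $p$-cycles is at least
$$\frac1{2p}\,p^{\,|B|-4q_1N}.\tag{S18}$$

In case I we have $|B|=N$, and Theorem 1 follows with $c=I$. In case II, as $\sigma\to0$,
$$\frac{\mathbb E|B|}{N}=\exp\left[-\frac{(3+\rho_0-r)^2+o(1)}{2(r-1)^2\sigma^2}\right].$$
By the choice of $\rho_0$, this is much larger than both $q_1$ and $\Sigma$. Together with (d), Eq. (S18) proves Theorem 2(i). ∎
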